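\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\SelectTips{cm}{10}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathscr M}
\newcommand{\cO}{\mathscr O}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cS}{\mathscr S}
\newcommand{\cW}{\mathscr W}
\newcommand{\cP}{\mathcal P}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}

\title{A simple proof of the Dwyer--Kan theorem for a class of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
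We give a simpler proof of Chorny's theorem that the model structure
defined on a simplicial category $\cM$ by a locally small class of orbits
$\cO$ is Quillen equivalent to the category of relative presheaves
$\cP(\cM,\cO)$. One filtered colimit formula replaces the class of orbits
by a set, after which only the ordinary small object argument and a short
induction are needed.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of A.~Elmendorf, \cite{Elmendorf}, the homotopy theory of
$G$-spaces is that of presheaves on the orbit category of $G$. W.G.~Dwyer
and D.~Kan, \cite{DK}, found the axioms behind this fact. They showed that
a \emph{set} of orbits in a simplicial category $\cM$ defines a model
structure on $\cM$, and that this model structure is Quillen equivalent to
simplicial presheaves on the orbits.

Diagrams of spaces usually have a proper \emph{class} of orbits,
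\cite{DZ}. E.~Dror Farjoun, \cite[1.3]{Farjoun}, constructed the model
structure for classes that are locally small. The comparison with
presheaves was carried out for maps of spaces by B.~Chorny and Dwyer,
\cite{CD}, and in general by Chorny, \cite[Theorem~3.1]{Chorny}, who used
for this the category $\cP(\cM,\cO)$ of small presheaves on $\cM$, with
weak equivalences and fibrations tested on the class of orbits $\cO$.
Our aim is to simplify the proof of the last theorem.

The proof in \cite{Chorny} has four ingredients:
\begin{enumerate}
\item the theorem of B.~Day and S.~Lack, \cite{DL}, on limits of small
presheaves;
\item local smallness of the representable functors, \cite[3.5]{CD},
together with transitivity of local smallness;
\item a second application of Farjoun's theorem, now inside the presheaf
category, where its small object argument for proper classes supplies the
factorizations and the cell structures of cofibrant objects;
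\item a cellular induction, which is outlined there.
\end{enumerate}
We dispense with the first three. Given a set of small presheaves, close
up the objects of $\cM$ needed to present them under limits, cotensors and
the solution sets for $\cO$. If $\cC$ is the resulting small subcategory,
then each of the given presheaves satisfies
\[
F(T)=\colim_{T\to X,\ X\in\cC}F(X)\qquad\text{for all } T\in\cM,
\]
and the colimit is \emph{filtered}. So limits of small presheaves are
small. Moreover, a lifting problem at an arbitrary orbit comes from one at
an orbit in $\cC$, so that a map is factored by Quillen's small object
argument for a fixed set of cells. The fourth ingredient stays, since the
orbit axioms Q1 and Q2 are precisely its successor step and its limit
step. We give it in full, as a single induction.

Several ideas are borrowed. The adjunction and the reduction to its unit
are those of \cite{Chorny}. The cellular induction goes back to \cite{DK};
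see also \cite{CD} and \cite{CW}. The displayed formula is the pointwise
formula for a Kan extension, and its exactness when $\cC$ is closed under
limits is classical; D.~Clausen and P.~Scholze use it in a similar way to
set up condensed sets, \cite[Proposition~2.9]{Scholze}. What we add is the
closure under cotensors and solution sets, and the resulting reduction of
the class of orbits to a set. Recently Chorny and G.~Leoncini, \cite{CL},
obtained an absolute version of the theorem, with small presheaves on
$\cO$ itself. We have seen only excerpts of that preprint and do not use
it.

As in \cite{Chorny}, model categories have all small limits and colimits,
and their factorizations need not be functorial. Completeness and
cocompleteness of simplicial categories are meant in the enriched sense,
\cite{Kelly}. We write $\cS$ for simplicial sets, and $I_\cS$, $J_\cS$ for
the sets of boundary inclusions and of horn inclusions. Farjoun's model
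structure on $\cM$ is part of the statement of the theorem, and we take
its existence as given. Beyond that, the proof uses only textbook facts.

Section~\ref{relative} proves the formula and constructs $\cP(\cM,\cO)$.
Section~\ref{main} recalls the orbit axioms and proves the theorem. In
Section~\ref{examples} we apply it to diagrams of spaces, and show that it
would be false if axiom Q2 did not cover the empty sequence.

\section{Relative presheaves and small subcategories}\label{relative}

In this section $\cM$ is a complete simplicial category, with underlying
category $\cM_0$, and $\cO$ is a \emph{locally small} class of objects.
That is, for each $X\in\cM$ there is a set $\cW_X\subset\cO$ such that
every map from an object of $\cO$ to $X$ factors through a member of
$\cW_X$.

A presheaf is a simplicial functor $\cM^{\op}\to\cS$. Limits, colimits and
tensors of presheaves are formed objectwise. A presheaf is \emph{small} if
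it is a small weighted colimit of representables $R_X=\hom(-,X)$. The
small presheaves form a simplicial category $\cP(\cM)$.

\begin{definition}\label{closed}
Let $\kappa$ be an infinite regular cardinal. A small full subcategory
$\cC\subset\cM$ is \emph{$\kappa$-closed} if it contains a limit in
$\cM_0$ of each of its diagrams of size less than $\kappa$, and if, for
each $X\in\cC$, it contains all the cotensors $X^{\Delta^n}$ and the
members of some choice of $\cW_X$. We say \emph{closed} for
$\aleph_0$-closed.
\end{definition}

Every set of objects lies in a $\kappa$-closed subcategory: adjoin the
required objects, and repeat this $\kappa$ times.

\begin{definition}
A closed subcategory $\cC$ \emph{controls} a presheaf $F$ if the canonical
map
\begin{equation}\label{formula}
\colim_{T\to X,\ X\in\cC}F(X)\longrightarrow F(T)
\end{equation}
is an isomorphism for all $T\in\cM$. This is an ordinary colimit of
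simplicial sets, indexed by the opposite of the comma category
$T\downarrow\cC_0$.
\end{definition}

If $\cC$ is $\kappa$-closed, then $T\downarrow\cC_0$ has limits of size
less than $\kappa$, so the colimit in \eqref{formula} is
$\kappa$-filtered.

\begin{lemma}\label{control}
Let $\cC$ be $\kappa$-closed. The presheaves controlled by $\cC$ are
exactly the small weighted colimits of the $R_X$ with $X\in\cC$. They are
closed under small weighted colimits, and under limits of size less than
$\kappa$.
\end{lemma}

\begin{proof}
As functors of $F$, both sides of \eqref{formula} preserve colimits and
tensors, and hence weighted colimits. They preserve limits of size less
than $\kappa$ because the colimit is $\kappa$-filtered. This proves the
closure properties.

Let $X\in\cC$. In degree $n$ the presheaf $R_X$ is $\cM_0(-,X')$, where
$X'=X^{\Delta^n}\in\cC$. Hence \eqref{formula} is bijective in degree $n$:
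its inverse sends $u\colon T\to X'$ to the element $\mathrm{id}_{X'}$ of
the term indexed by $u$. So $\cC$ controls $R_X$, and therefore all
weighted colimits of such presheaves.

Conversely, let $\cC$ control $F$. The map
$\int^{X\in\cC}F(X)\otimes R_X\to F$ is an isomorphism on the objects of
$\cC$ by Yoneda's lemma. Both presheaves are controlled by $\cC$, so it is
an isomorphism everywhere.
\end{proof}

It follows that for any $\kappa$, any set of small presheaves is
controlled by a single $\kappa$-closed subcategory. Applying this to the
terms of a diagram of size less than $\kappa$, we see that its limit and
its colimit are small. Thus $\cP(\cM)$ has all small limits and colimits.

The next lemma is where the class $\cO$ is exchanged for a set.

\begin{lemma}\label{lifting}
Let $p$ be a map between presheaves controlled by a closed subcategory
$\cC$, and let $i$ be a map of finite simplicial sets. If $p(D)$ has the
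right lifting property with respect to $i$ for all $D\in\cO\cap\cC$, then
so does $p(T)$ for all $T\in\cO$.
\end{lemma}

\begin{proof}
The arrow $p(T)$ is the filtered colimit of the arrows $p(X)$, and $i$ is
a finitely presentable arrow. So a commutative square $i\to p(T)$ comes
from a square $i\to p(X)$, along some map $T\to X$ with $X\in\cC$. This
map factors as $T\to D\to X$ with $D\in\cW_X\subset\cO\cap\cC$. The given
square is therefore a composite $i\to p(D)\to p(T)$, and a lift in the
square $i\to p(D)$ gives the required lift.
\end{proof}

\begin{definition}
A map $f$ in $\cP(\cM)$ is an \emph{$\cO$-equivalence} (an
\emph{$\cO$-fibration}) if $f(T)$ is a weak equivalence (a Kan fibration)
for all $T\in\cO$. It is a \emph{cofibration} if it has the left lifting
property with respect to the trivial $\cO$-fibrations, i.e., the maps in
both classes.

A \emph{cell complex} of \emph{length} $\lambda$ is a presheaf
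$A=A_\lambda$ with a filtration $(A_a)_{a\le\lambda}$ such that
$A_0=\emptyset$, $A_b=\colim_{a<b}A_a$ for limit ordinals $b$, and each
$A_a\to A_{a+1}$ is a pushout of one map
$\partial\Delta^n\otimes R_O\to\Delta^n\otimes R_O$ with $O\in\cO$. Its
\emph{dimension} is the supremum of these $n$ in $\{-1,0,1,\dots,\infty\}$.
\end{definition}

\begin{proposition}\label{model}
The $\cO$-equivalences, $\cO$-fibrations and cofibrations form a model
structure $\cP(\cM,\cO)$ on $\cP(\cM)$. Every cofibrant object is a
retract of a cell complex.
\end{proposition}

\begin{proof}
Limits and colimits were constructed above, and the retract and
two-out-of-three axioms are clear. By Yoneda's lemma, a map $p$ has the
right lifting property with respect to $i\otimes R_D$ if and only if
$p(D)$ has it with respect to $i$.

Given $f\colon A\to B$, choose a closed $\cC$ controlling $A$ and $B$, and
consider the \emph{sets}
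\[
I=\{i\otimes R_D \mid i\in I_\cS,\ D\in\cO\cap\cC\},\qquad
J=\{i\otimes R_D \mid i\in J_\cS,\ D\in\cO\cap\cC\}.
\]
Their domains are finitely presentable, since colimits are objectwise. The
ordinary small object argument, \cite[2.1.12--2.1.14]{Hovey}, factors $f$
as $A\xrightarrow{j}E\xrightarrow{p}B$, where $j$ is a transfinite
composite of pushouts of maps in $I$ (respectively $J$), and $p(D)$ is a
trivial fibration (respectively a fibration) for all $D\in\cO\cap\cC$. By
Lemma~\ref{control}, $\cC$ controls $E$. By Lemma~\ref{lifting}, $p$ is
then a trivial $\cO$-fibration (respectively an $\cO$-fibration). In the
first case $j$ is a cofibration. In the second case $j$ is objectwise
anodyne and lifts against all $\cO$-fibrations, so it is a trivial
cofibration. This gives both factorizations.

One lifting axiom holds by definition. For the other, let $f$ be a trivial
cofibration and take the second factorization $f=pj$. Then $p$ is trivial
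by two-out-of-three, so $f$ is a retract of $j$, \cite[1.1.9]{Hovey}, and
lifts against all $\cO$-fibrations. The same retract argument, applied to
the first factorization of $\emptyset\to B$, shows that a cofibrant $B$ is
a retract of a cell complex.
\end{proof}

\section{Orbits and the realization functor}\label{main}

\subsection{Classes of orbits}
Let $\cM$ be a complete and cocomplete simplicial category. Following
\cite{DK,Farjoun,Chorny}, we call $\cO$ a \emph{class of orbits} if the
following three axioms hold.

\subsection*{Q1} For all $O,T\in\cO$ and $n\ge0$, the functor $\hom(T,-)$
takes every pushout square
\[
\xymatrix{
\partial\Delta^n\otimes O\ar[r]\ar[d] & X_a\ar[d]\\
\Delta^n\otimes O\ar[r] & X_{a+1}
}
\]
in $\cM$ to a homotopy pushout square.

\subsection*{Q2} Let $(X_a)_{a<\lambda}$ be a sequence indexed by an
ordinal, which is continuous at limit ordinals and whose maps
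$X_a\to X_{a+1}$ arise as in Q1. Then for all $T\in\cO$ the map
\[
\colim_{a<\lambda}\hom(T,X_a)\longrightarrow
\hom\Bigl(T,\colim_{a<\lambda}X_a\Bigr)
\]
is a weak equivalence.

\subsection*{Q3} The class $\cO$ is locally small, and for some limit
ordinal $c$ the map in Q2 is an isomorphism whenever $\lambda=c$.

\medskip
For $\lambda=0$, axiom Q2 says that $\hom(T,\emptyset)$ is empty. This
case is not singled out in \cite{Chorny}, but it has to be included:
otherwise the theorem is false, see Example~\ref{pointed}.

Farjoun, \cite[1.3]{Farjoun}, showed that a class of orbits defines a
model structure on $\cM$, in which $f$ is a weak equivalence or a
fibration if and only if $\hom(T,f)$ is one for all $T\in\cO$. It is
called the \emph{$\cO$-model structure}.

\subsection{The Quillen equivalence}
The Yoneda embedding $Y\colon\cM\to\cP(\cM)$ has a simplicial left adjoint
$Z$, the realization functor. Indeed, if $\cC$ controls $A$, then
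$A=\int^{X\in\cC}A(X)\otimes R_X$, and $ZA=\int^{X\in\cC}A(X)\otimes X$
satisfies $\hom(ZA,-)\cong\hom(A,Y(-))$. The functor $Z$ preserves
colimits and tensors. Since $Y$ is fully faithful, $ZR_X\cong X$ and the
unit $\eta_A\colon A\to YZA$ is an isomorphism for representable $A$.

\begin{theorem}[{Chorny, \cite[Theorem~3.1]{Chorny}}]\label{theorem}
Let $\cM$ be a complete and cocomplete simplicial category with a class of
orbits $\cO$, and give $\cM$ the $\cO$-model structure. Then
\[
Z\colon\cP(\cM,\cO)\rightleftarrows\cM:\!Y
\]
is a Quillen equivalence.
\end{theorem}

\begin{proof}
By definition, $Y$ preserves and reflects fibrations and weak
equivalences. So the adjunction is a Quillen pair. The adjoint of a map
$g\colon ZA\to X$ is $Yg\circ\eta_A$, so it is enough to show that
$\eta_A$ is an $\cO$-equivalence for cofibrant $A$. This property passes
to retracts, and by Proposition~\ref{model} we may assume that $A$ is a
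cell complex. Fix $T\in\cO$, and call a presheaf $B$ \emph{good} if
\[
\eta_B(T)\colon B(T)\longrightarrow\hom(T,ZB)
\]
is a weak equivalence.

Every $\Delta^n\otimes R_O$ is good. Indeed, $R_O$ is good, the projection
$\Delta^n\otimes R_O\to R_O$ is a simplicial homotopy equivalence, and
such maps are preserved by the simplicial functors $B\mapsto B(T)$ and
$B\mapsto\hom(T,ZB)$.

We prove that a cell complex $A=A_\lambda$ is good by induction on the
pair (dimension, length), ordered lexicographically. In particular the
$A_a$ with $a<\lambda$ are good. Note that $Z$ takes the cell attachments
$A_a\to A_{a+1}$ to pushouts as in Q1.

If $\lambda$ is zero or a limit ordinal, then $\eta_A(T)$ is the composite
\[
\colim_{a<\lambda}A_a(T)\longrightarrow
\colim_{a<\lambda}\hom(T,ZA_a)\longrightarrow
\hom\Bigl(T,\colim_{a<\lambda}ZA_a\Bigr).
\]
The first map is a colimit of a chain of weak equivalences of simplicial
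sets, hence a weak equivalence. The second is a weak equivalence by Q2.

If $\lambda=a+1$ and the last cell is $\Delta^n\otimes R_O$, then $\eta$
maps the left square below to the right one.
\[
\xymatrix@C=16pt{
\partial\Delta^n\times R_O(T)\ar[r]\ar[d] & A_a(T)\ar[d] &
\hom(T,\partial\Delta^n\otimes O)\ar[r]\ar[d] & \hom(T,ZA_a)\ar[d]\\
\Delta^n\times R_O(T)\ar[r] & A(T) &
\hom(T,\Delta^n\otimes O)\ar[r] & \hom(T,ZA)
}
\]
The left square is a pushout along a monomorphism, hence a homotopy
pushout. The right square is a homotopy pushout by Q1. We know that $A_a$
and $\Delta^n\otimes R_O$ are good. So is $\partial\Delta^n\otimes R_O$,
since it is a cell complex of dimension $n-1$, which is less than that of
$A$. A map of homotopy pushout squares that is a weak equivalence at these
three corners is one at the fourth. Hence $A$ is good.
\end{proof}

\begin{remark}
The proof uses nothing about the model structure on $\cM$ except the
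description of its fibrations and weak equivalences. In particular, the
ordinal $c$ of Q3 serves only to guarantee that this model structure
exists.
\end{remark}

\section{An application and two examples}\label{examples}

\subsection{Diagrams of spaces}
Let $\cD$ be a small simplicial category, and let $\cO_\cD$ be the class
of diagrams in $\cS^\cD$ whose colimit is a point, \cite{DZ}. This is a
class of orbits; see \cite[\S2]{Farjoun} and \cite[\S4.1]{Chorny}. The
case $\lambda=0$ of Q2 holds because such a diagram is nonempty. The
$\cO_\cD$-model structure is Farjoun's equivariant model structure, so we
recover the application given in \cite{Chorny}.

\begin{corollary}
The equivariant model structure on $\cS^\cD$ is Quillen equivalent to
$\cP(\cS^\cD,\cO_\cD)$. \qed
\end{corollary}

\subsection{Examples}
The first example concerns Section~\ref{relative}, where the axioms Q1 and
Q2 played no role. The second explains our reading of Q2.

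\begin{example}
In any complete simplicial category $\cM$, the class of all objects is
locally small, with $\cW_X=\{X\}$. For this class,
Proposition~\ref{model} gives the projective model structure on small
presheaves of \cite[Theorem~3.1]{CD}, with a proof that needs neither
\cite{DL} nor a small object argument for proper classes.
\end{example}

\begin{example}\label{pointed}
Let $\cM$ be the category of pointed simplicial sets and let
$\cO=\{S^0\}$. Then $K\otimes S^0=K_+$, and $\hom(S^0,-)$ is the forgetful
functor, which preserves pushouts and colimits of nonempty chains. So Q1
and Q3 hold, and Q2 holds for all $\lambda>0$. The $\cO$-model structure
is the usual one, and its homotopy category has a zero object. The
homotopy category of $\cP(\cM,\cO)$ has none, because the initial and the
terminal presheaf take the values $\emptyset$ and $\ast$ at $S^0$. Hence
these model categories are not Quillen equivalent.

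More generally, if $(Z,Y)$ is a Quillen equivalence, then
$\eta_\emptyset\colon\emptyset\to Y(\emptyset)$ is an $\cO$-equivalence,
since $Y$ preserves all weak equivalences. This is exactly the case
$\lambda=0$ of Q2. Including that case therefore loses no instance in
which the conclusion of Theorem~\ref{theorem} holds.
\end{example}

\begin{thebibliography}{99}

\bibitem{Chorny}
B.~Chorny, \emph{Homotopy theory of relative simplicial presheaves},
Israel J. Math. \textbf{205} (2015), 471--484; arXiv:1310.2932.

\bibitem{CD}
B.~Chorny and W.G.~Dwyer, \emph{Homotopy theory of small diagrams over
large categories}, Forum Math. \textbf{21} (2009), 167--179.

\bibitem{CL}
B.~Chorny and G.~Leoncini, \emph{On the enriched approximate
completeness}, arXiv:2610.33543, 2026.

\bibitem{CW}
B.~Chorny and D.~White, \emph{Homotopical recognition of diagram
categories}, arXiv:2411.10120, 2024.

\bibitem{DL}
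B.J.~Day and S.~Lack, \emph{Limits of small functors}, J. Pure Appl.
Algebra \textbf{210} (2007), 651--663.

\bibitem{Farjoun}
E.~Dror Farjoun, \emph{Homotopy theories for diagrams of spaces}, Proc.
Amer. Math. Soc. \textbf{101} (1987), 181--189.

\bibitem{DZ}
E.~Dror Farjoun and A.~Zabrodsky, \emph{Homotopy equivalence between
diagrams of spaces}, J. Pure Appl. Algebra \textbf{41} (1986), 169--182.

\bibitem{DK}
W.G.~Dwyer and D.M.~Kan, \emph{Singular functors and realization
functors}, Indag. Math. \textbf{46} (1984), 147--153.

\bibitem{Elmendorf}
A.D.~Elmendorf, \emph{Systems of fixed point sets}, Trans. Amer. Math.
Soc. \textbf{277} (1983), 275--284.

\bibitem{Hovey}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. \textbf{63},
Amer. Math. Soc., 1999.

\bibitem{Kelly}
G.M.~Kelly, \emph{Basic concepts of enriched category theory}, London
Math. Soc. Lecture Note Ser. \textbf{64}, Cambridge Univ. Press, 1982.

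\bibitem{Scholze}
P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with
D.~Clausen), lecture notes, Bonn, 2019.

\end{thebibliography}

\end{document}
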